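\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\sw}{\mathsf{s}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\begin{document}

\title{\textbf{The Poisson Hypothesis for Closed Networks:}\\\textbf{How Low the Load Must Be}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider closed mean-field networks with several types of clients. Let
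$\gamma^*$ be the largest service rate and $\tau$ the mixing time of a single
client. We prove the Poisson Hypothesis for loads up to $c_0/(\gamma^*\tau)$,
where $c_0$ is an absolute constant, for all conservative disciplines and
phase-type service times. The error is of order one over the size of the
network, and the relaxation time does not depend on the size. This threshold
is optimal up to the constant: we construct FIFO networks with load of order
$1/(\gamma^*\tau)$ whose servers stay correlated \textit{in equilibrium}. In
particular, no load is low enough for all networks.

MSC-class: 82C20 (Primary), 60K25, 60J27 (Secondary)
\end{abstract}

\section{Introduction}

The Poisson Hypothesis (PH), which goes back to Kleinrock \cite{K}, makes three
predictions about a large and highly connected network of servers:

\begin{itemize}
\item in equilibrium, different servers are almost independent;
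\item each server behaves as if it were fed by Poisson flows of constant rates;
\item the time needed to approach equilibrium does not grow with the network.
\end{itemize}

For the complete graph with one type of clients PH is known at all loads, under
conditions on the service time \cite{St,RSh1,PRSV}. With exponential service
even the mixing time of this network is known precisely \cite{MS}. Violations
of PH were found in \cite{RSh2}, for special service times, and in
\cite{RShV1}, for a network with priorities at high load. In these examples the
non-linear Markov process describing the infinite network has trajectories that
do not converge. This does not decide whether the \textit{stationary} measures
of the finite networks can have a wrong limit. That question is raised in
\cite{RShV1} as the strongest form a counterexample could take, and we know of
no earlier answer.

The work closest to the present one is that of Rybko, Shlosman and Vladimirov
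\cite{RShV2}. Their theorem says that every closed network with exponential
service times and monotone disciplines obeys PH below some positive load. The
threshold is not specified. Exponential contraction is derived for the infinite
network, and finite networks are reached by compactness, with no error bound.
The same authors treat open networks in \cite{RShV3}.

Here we give a threshold in terms of the motion of one client, and below it we
prove PH with error bounds for every finite network. We then show that the
threshold cannot be improved by more than a constant factor. The example that
shows this also answers the question about stationary measures.

\subsection{The elementary network}

Let $V$ be a finite set of nodes and $\cC$ a finite set of colors. Each color
$c$ belongs to a node $v(c)$, and $\cC(v)$ is the set of colors of $v$. A
\textit{queue} at $v$ is a word $q$ in the alphabet $\cC(v)$, listing the
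clients in order of arrival. Its length is $|q|$.

A \textit{conservative discipline} assigns to every non-empty queue a
probability vector, which gives the shares of service received by its clients.
Nothing else is assumed. FIFO, preemptive priorities and processor sharing are
examples.

A client of color $c$ who receives the whole service changes his color to
$c'\in\cC(v(c))$, keeping his place, at rate $a(c,c')\ge0$. He leaves the
server at rate $\gamma(c)\ge0$. With a smaller share, both rates are multiplied
by that share. On leaving he takes the color $c'$ with probability $P(c,c')$ and
goes to the node $v(c')$. Thus the service time $\eta_c$ started from color $c$
is of phase type. Exponential service is the case $a=0$. Put
$\gamma^*=\max_c\gamma(c)$.

\begin{condition}
We have $\gamma^*>0$, and the chain of a single client, with jump rates
$a(c,c')+\gamma(c)P(c,c')$, is irreducible.
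\end{condition}

Let $Q$ be the generator of this chain and $p$ its stationary law. The
\textit{mixing time} $\tau$ is the smallest $t$ such that for all $c,c'$
\begin{equation}
\Vert e^{tQ}(c,\cdot)-e^{tQ}(c',\cdot)\Vert_{TV}\le e^{-1},\qquad
\Prob(\eta_c>t)\le e^{-1}. \label{tau}
\end{equation}
The second requirement is there because a client must move in order to forget
his server.

\subsection{Mean-field type graphs}

The network $\mathcal{G}_M$ has $M$ servers for each node. A client sent to $v$
joins the end of the queue at one of the $M$ servers of $v$, chosen uniformly.
There are $N=\lfloor\rho M\rfloor$ clients, and $\rho$ is the \textit{load}. We
always assume $N\ge2$. We write $\nu_M(t)$ for the law of the network at time
$t$ and $\pi_M$ for its stationary law. For a set $S$ of servers,
$\Vert\cdot\Vert_S$ is the total variation norm of the marginal on $S$.

Put $\bar\lambda(c')=\sum_cp(c)\gamma(c)P(c,c')$. For $\alpha>0$, feed every
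server with independent Poisson flows of rates $\alpha\bar\lambda(c)$, where $c$
runs over the colors of its node. Let $\chi_\alpha$ be the product of the
resulting stationary laws. Let $\cN(\alpha)$ be the sum over $v\in V$ of the mean
queue length at a server of $v$; it is infinite if some server is unstable. The
state predicted by PH is
\[
\chi^\rho=\chi_\alpha,\qquad\text{where }\cN(\alpha)=\rho .
\]

\section{The main results}

In the first two theorems $C$ depends only on $(V,\cC,a,\gamma,P)$.

\begin{theorem}
\label{t1} There is an absolute constant $c_0>0$ with the following property.
Suppose that
\begin{equation}
\rho\,\gamma^*\tau\le c_0. \label{low}
\end{equation}
Then, for any conservative disciplines, the equation $\cN(\alpha)=\rho$ has
exactly one solution, $\pi_M$ is unique, and for all $M$ and $S$
\[
\Vert\pi_M-\chi^\rho\Vert_S\le C|S|^2/M .
\]
\end{theorem}

The order $1/M$ is attained already for one node with one color. There $\pi_M$
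is uniform, and a given server is empty with probability $(M-1)/(M+N-1)$
instead of $1/(1+\rho)$.

\begin{theorem}
\label{t2} Assume (\ref{low}). For an arbitrary initial law, let $k_s$ be the
initial queue length at the server $s$, and let $h(u)=\max_s\E[k_s;\,k_s>u]$.
Then for all $M$, $S$ and $t$
\[
\Vert\nu_M(t)-\pi_M\Vert_S\le C|S|\left(e^{-u}+h(u)\right)^{1/2},
\qquad u=\frac{t}{40\tau}.
\]
\end{theorem}

So uniform integrability of the initial queue lengths suffices for relaxation
uniform in $M$, and any exponential moment gives an exponential rate. Taking all
the servers for $S$, we see that the whole network mixes in time
$O(\tau(\log M+\max_sk_s))$.

One would like to remove the factor $\gamma^*\tau$ from (\ref{low}), or at least
to replace it by something of smaller order. This is impossible.

\begin{theorem}
\label{t3} There are positive constants $n,\mu,\tau_0,\delta$ such that for
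every sufficiently small $\rho$ there is a network with $n$ nodes, two colors at
each node, FIFO discipline and exponential service times, for which
$\gamma^*=\mu/\rho$, $\tau=\tau_0$, and at load $\rho$
\[
\liminf_{M\to\infty}\Cov_{\pi_M}(I_1,I_2)\ge\delta\rho^2 .
\]
Here $I_m$ is the indicator that the $m$-th server of a certain node is serving
a client of a certain color.
\end{theorem}

Since $\E I_m\le\rho$, the covariance is at least $\delta\,\E I_1\E I_2$ in the
limit. No accumulation point of $\pi_M$ is a product measure, so every one of
them differs from $\chi^\rho$. Note that FIFO is a monotone discipline, so these
networks belong to the class considered in \cite{RShV2}.

\begin{corollary}
\label{cor} Let $\rho_*(\Gamma)$ be the largest number such that
$\Vert\pi_M-\chi^\rho\Vert_S\to0$ for every fixed $S$, every
$\rho<\rho_*(\Gamma)$ and every network with $\gamma^*\tau\le\Gamma$. Then for
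all large $\Gamma$
\[
c_0/\Gamma\le\rho_*(\Gamma)\le\mu\tau_0/\Gamma .
\]
Moreover, for every $\rho>0$ this convergence fails for some FIFO network.
\end{corollary}

The optimality is in the worst case over networks: a particular network may
obey PH far beyond (\ref{low}). We do not optimize $c_0$, we do not treat
service times that are not of phase type, and we do not find the limit of
$\pi_M$ for the particular network of \cite{RShV1}.

\section{Proof of Theorems \ref{t1} and \ref{t2}}

The plan is as follows. From \cite{RShV2} we take the idea of treating
collisions of clients as a perturbation of the linear dynamics at zero density.
We apply it in the finite network, and only to the few clients by which two
states differ. This gives a gradient estimate for the semigroup,
Lemma \ref{grad}, which holds at all states. Both theorems are deduced from it.

Choose the unit of time so that $\tau=1$, and put $\varepsilon=\rho\gamma^*$.
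Both quantities in (\ref{tau}), maximized over colors, are submultiplicative,
and so are at most $e^{1-t}$. Since $\Prob(\eta_c>1)\ge e^{-\gamma^*}$, we have
$\gamma^*\ge1$ and $\rho\le\varepsilon$. \textit{Every server receives clients at
rate at most $\gamma^*N/M\le\varepsilon$.} The letter $A$ denotes absolute
constants, and $\varepsilon$ is assumed smaller than an absolute constant
whenever this is needed.

A \textit{state} is a finite multiset $x$ of non-empty queues, and $|x|$ is its
number of clients. We write $x+\zeta$ for the union and $x-q$ for the removal
of a queue. As $N\le M$, functions of states with $N$ clients are the same thing
as functions of configurations that are \textit{symmetric} under permutations of
the servers of each node. In terms of states, a client who has left his queue
and taken the color $c$ joins each remaining queue of the node $v(c)$ with
probability $1/M$, and otherwise starts a new queue. The generator is denoted by
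$\cL$. A queue is \textit{long} if $|q|\ge2$.

\subsection{Moment bounds}

Let $\psi(c)=\E e^{\eta_c/2}$. Then $1\le\psi(c)\le2\sqrt e<4$. For a queue or a
state, let $\psi$ be the product of these numbers over its clients. Put
$w_b(q)=b^{|q|}\psi(q)$ for $b\ge2$, and $w=w_2$, so that
$2^{|q|}\le w(q)\le8^{|q|}$; the same notation is used for states.

Let $\mathcal{S}$ be the part of the generator of one queue that describes
service, that is, changes of color and departures. The shares add up to one, so
for every discipline and every non-empty queue
\begin{equation}
\mathcal{S}\psi=-\tfrac12\psi,\qquad\mathcal{S}w_b\le-\tfrac12w_b. \label{serv}
\end{equation}
In drift computations we split each jump into a departure followed by an
arrival. A departure does not increase $w_b$, and an arrival multiplies it by at
most $4b$.

For example, take one or two servers, each receiving clients at rate at most
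$\varepsilon$. Let $W_t$ be the product of the weights $w$ of their queues, and
$T$ the first time when they are empty simultaneously. Before $T$ the drift of
$W$ is at most $(-\frac12+14\varepsilon)W$. Hence
\begin{equation}
\Prob(T>t)\le\E[W_t;\,T>t]\le e^{-t/4}W_0. \label{empty}
\end{equation}

For a state $x$ with at most $N$ clients define
\[
\Pi_{b,\theta}(x)=\prod_{q\in x\text{ long}}\Big(1+\frac{\theta w_b(q)}{N}\Big),
\qquad D_{b,\theta}=\theta\,\partial_\theta\Pi_{b,\theta},
\qquad H(x)=\prod_{q\in x\text{ long}}\Big(1+\frac{64^{|q|}}{N}\Big).
\]
Put $\Pi=\Pi_{2,1/2}$ and $D=D_{2,1/2}$. Note that
\begin{equation}
\Pi\le H,\qquad1+\frac1N\sum_{q\in x}w(q)^2\le65H(x). \label{H}
\end{equation}

\begin{lemma}
\label{mom} Let $X_t$ be a process of states with at most $N$ clients. Suppose
that every queue is served by its discipline and receives clients at rate at
most $\varepsilon$, and that new queues are born with one client. Then
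\[
\int_0^\infty e^{-t/8}\,\E(\Pi+D)(X_t)\,dt\le16\,\E\Pi(X_0).
\]
If $X_0$ is empty, or if $X_t$ is stationary, then $\E H(X_t)^4\le A$.
\end{lemma}

\begin{proof}
By (\ref{serv}), service contributes at most $-\frac12D_{b,\theta}$ to the drift
of $\Pi_{b,\theta}$. An arrival at $q$ increases $\Pi_{b,\theta}$ by at most
$4b\theta w_b(q)\Pi_{b,\theta}(x-q)/N$. So the arrivals at long queues contribute
at most $4b\varepsilon D_{b,\theta}$, and those at the other queues at most
$16b^2\varepsilon\theta\Pi_{b,\theta}$. For $\varepsilon\le1/(16b)$ the drift is
therefore at most
\[
-\tfrac14D_{b,\theta}+16b^2\varepsilon\theta\,\Pi_{b,\theta}.
\]
For $\Pi$ this is at most $-\frac14D+\frac1{16}\Pi$, which gives the first claim.
Using the parameter $\theta e^{-(t-r)/4}$ at time $r\in[0,t]$, we also get
\[
\E\Pi_{b,\theta}(X_t)\le e^{64b^2\varepsilon\theta}\,
\E\Pi_{b,\theta e^{-t/4}}(X_0).
\]
Now use $H^4\le\Pi_{b,15}$ with $b=64^4$. In the stationary case let
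$t\to\infty$.
\end{proof}

\subsection{The derived process}

In the \textit{derived process} $\zeta_t$, with generator $\cL^0$, a departing
client always starts a new queue. This is a version with finitely many clients
of the zero-density dynamics of \cite{RShV2}. Put
\[
\Xi(\zeta)=\sum_{q\in\zeta}w(q)\Pi(\zeta-q).
\]

\begin{lemma}
\label{free} Let $\zeta_t,\zeta'_t$ be derived processes started from states
$\zeta,\zeta'$ with $k\le N$ clients each. If $|\varphi|\le\Xi+k^2$, then
\[
|\E\varphi(\zeta_t)-\E\varphi(\zeta'_t)|\le Ae^{-t/4}\,(w(\zeta)+w(\zeta')).
\]
\end{lemma}

\begin{proof}
Let $\Psi$ be the product of $\psi(q)$ over the long queues, and let $T$ be the
first time when $\zeta_t$ has no long queue. By (\ref{serv}),
$\cL^0\Psi\le-\Psi/2$ before $T$. Hence
\[
\Prob(T>t)\le\E[\Psi(\zeta_t);\,T>t]\le e^{-t/2}\psi(\zeta).
\]
Since $N\ge2$, the factor of a long queue in $\Pi$ is at most $w(q)/2$. So a
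state with $k$ clients in $j$ queues has
$\Xi\le4j2^{1-j}\,2^k\Psi\le4\cdot2^k\Psi$. The states with a long queue thus
contribute at most $Ae^{-t/2}w(\zeta)$ to $\E|\varphi(\zeta_t)|$, and likewise
for $\zeta'_t$.

On the other states $|\varphi|\le9k^2$. After the time $T$ the clients are
independent copies of the single client. So the laws of $\zeta_t$ and $\zeta'_t$
are within total variation distance
\[
e^{-t/4}(\psi(\zeta)+\psi(\zeta'))+ke^{1-t/2},
\]
as one sees by waiting until time $t/2$ and then coupling the clients in pairs.
It remains to use $k^3\le A2^k$.
\end{proof}

\subsection{Non-linear part}

For a function $F$ of states with $N$ clients put $F_t=e^{t\cL}F$ and
\[
\Vert F\Vert=\max\frac{|F(x+\zeta)-F(x+\zeta')|}{\Pi(x)\,(w(\zeta)+w(\zeta'))},
\]
where the maximum is over $|\zeta|=|\zeta'|=N-|x|\ge1$. Call $F$
\textit{$\ell$-regular} if the numerator never exceeds $\ell|\zeta|^2$.

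\begin{lemma}
\label{grad} If $F$ is $\ell$-regular, then $\Vert F_t\Vert\le A\ell e^{-t/8}$.
\end{lemma}

\begin{proof}
For any function $G$ write
\[
(\cL G)(x+\zeta)=(\cL_x+\cL^0_\zeta)\,G(x+\zeta)+\mathcal{E}G(x,\zeta),
\]
where $\cL_x$ lets $x$ evolve as a network with $|x|$ clients. The remainder is
a sum over the departures and over the target queues $q$, with the source or the
target in $\zeta$. Each term is the rate of the departure, divided by $M$, times
the difference of $G$ between two outcomes: the client joins $q$, or he starts a
new queue. These outcomes differ only in the clients of $q$ and the moving
client. So the difference is at most $16\Vert G\Vert w(q)\Pi(x+\zeta-q)$ in
absolute value. If $\zeta$ has $j$ queues, it follows that
\[
|\mathcal{E}G(x,\zeta)|\le16\Vert G\Vert\Big(\frac{\gamma^*j}{M}\,\Pi(\zeta)\Xi(x)
+\varepsilon\,\Pi(x)\Xi(\zeta)\Big).
\]
Now $j\Pi(\zeta)\le\Xi(\zeta)$ and $\Xi(x)\le N(8\Pi+2D)(x)$. Therefore
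\begin{equation}
|\mathcal{E}G(x,\zeta)|\le144\,\varepsilon\,\Vert G\Vert\,(\Pi+D)(x)\,\Xi(\zeta).
\label{err}
\end{equation}

Let $X_t$ be the network started from $x$, and $\zeta_t$ an independent derived
process started from $\zeta$. Duhamel's formula reads
\[
F_t(x+\zeta)=\E F(X_t+\zeta_t)+\int_0^t\E\big[\mathcal{E}F_{t-r}(X_r,\zeta_r)\big]\,dr .
\]
Subtract the same formula for $\zeta'$, condition on $X$, and apply Lemma
\ref{free} to both terms. In the first term we use regularity, after subtracting
a constant, and in the second we use (\ref{err}). We get
\[
\frac{|F_t(x+\zeta)-F_t(x+\zeta')|}{w(\zeta)+w(\zeta')}\le A\ell e^{-t/4}
+A\varepsilon\int_0^te^{-r/4}\,\Vert F_{t-r}\Vert\,\E(\Pi+D)(X_r)\,dr .
\]
By Lemma \ref{mom}, the finite quantity $U=\sup_{r\le t}e^{r/8}\Vert F_r\Vert$
satisfies $U\le A\ell+16A\varepsilon U$. For small $\varepsilon$ this gives
$U\le2A\ell$.
\end{proof}

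\subsection{Convergence}

Here we prove Theorem \ref{t2}. Let $\sigma$ be the transposition of two servers
of one node. After the first moment when both are empty, the law of the process
is invariant under $\sigma$. If their initial lengths are at most $t/40$, the
right side of (\ref{empty}) is at most $e^{-t/8}$. Hence
\begin{equation}
\Vert\nu_M(t)-\sigma\nu_M(t)\Vert_{TV}\le e^{-t/8}+2h(t/40). \label{swap}
\end{equation}
In particular every stationary law is symmetric. By Lemma \ref{grad} with $x$
empty, $F_t$ tends to a constant for every symmetric $F$. So $\pi_M$ is unique.
By symmetry, (\ref{H}) and Lemma \ref{mom},
\begin{equation}
\E_{\pi_M}4^{k_s}\le A. \label{tail}
\end{equation}

Let $f$ be a function of the queues in $S$ with values in $[0,1]$. Let $F$ be its
average over the permutations of servers within nodes. On $S$, each such
permutation agrees with a product of at most $|S|$ transpositions. So
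$|\nu_M(t)f-\nu_M(t)F|$ is at most $|S|$ times the left side of (\ref{swap}),
maximized over $\sigma$. A change at one server changes $F$ by at most $|S|/M$,
so $F$ is $\ell$-regular with $\ell=2|S|/M$.

We now set the initial queues apart, as is done in \cite{RShV3}. A queue present
at time $0$ is called \textit{old} until its last client leaves. Let $m_t$ be
the number of clients in old queues, and $X_t$ the state formed by all other
queues. Lemma \ref{mom} applies to $X_t$, and $X_0$ is empty. An old queue of
initial length $k\le t/20$ contributes at most $e^{-t/8}$ to $\E m_t$, by
(\ref{empty}). A longer one contributes at most $k+\varepsilon t\le2k$. Thus
\begin{equation}
\E m_t/M\le e^{-t/8}+2|V|\,h(t/20). \label{old}
\end{equation}

Let $\hat X_t$ be $X_t$ together with $m_t$ extra one-client queues of one fixed
color. Replacing the true state by $\hat X_t$ changes $F$ by at most $\ell m_t$.
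For any $G$, let us compare the drift of $G(\hat X_t)$ with $(\cL G)(\hat X_t)$.
Changes of color in $X_t$, and jumps of its clients to its own queues, are the
same in both. The remaining differences are of two kinds.

\begin{itemize}
\item A client of a queue $q\in X_t$ joins an old or extra queue instead of
starting a new one. For each $q$ the rate of this is at most $\gamma^*m_t/M$.
\item A client of an old or extra queue moves or changes color. The total rate
is at most $Cm_t$, and he joins a given $q\in X_t$ at total rate at most
$\gamma^*m_t/M$.
\end{itemize}

\noindent Each transition concerned involves at most one queue $q$ of $X_t$ and
at most two one-client queues. It changes $G$ by at most
$A\Vert G\Vert\Pi(X_t)w(q)$, with $w(q)=1$ if there is no such $q$. By (\ref{H}),
the two drifts differ by at most $C\Vert G\Vert m_tH(X_t)^2$.

Apply this at time $r$ to $G=F_{t-r}$, and integrate over $r$. Lemmas \ref{mom}
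and \ref{grad} and the Cauchy--Schwarz inequality give
\[
|\E F(\hat X_t)-F_t(\hat X_0)|\le C\ell\int_0^te^{-(t-r)/8}\,(\E m_r^2)^{1/2}\,dr .
\]
Use $m_r\le M$ for $r\le t/2$. For $r\ge t/2$ use $m_r^2\le Mm_r$ and (\ref{old}).
The result is
\[
|\nu_M(t)F-F_t(\hat X_0)|\le C|S|\big(e^{-t/40}+h(t/40)\big)^{1/2}.
\]
The state $\hat X_0$ does not depend on the initial law. The same bound holds
for the initial law $\pi_M$, for which $h(u)\le Ae^{-u}$ by (\ref{tail}).
Subtracting the two bounds and using (\ref{swap}), we obtain Theorem \ref{t2}.

\subsection{The stationary state}

Here we prove Theorem \ref{t1} by comparing generators. For this form of Stein's
method in mean-field models see \cite{Y,Ga}.

\begin{lemma}
\label{var} If $F$ is $\ell$-regular, then $\Var_{\pi_M}F\le C\ell^2N$.
\end{lemma}

\begin{proof}
Differentiating $\pi_M(F_t^2)$ in $t$ gives
\[
\Var_{\pi_M}F=\int_0^\infty\sum_{x,x'}\pi_M(x)\cL(x,x')\,(F_t(x')-F_t(x))^2\,dt .
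\]
A transition that involves only the queue $q$, or only the queues $q$ and $q'$,
changes $F_t$ by at most $A\ell e^{-t/8}\Pi(x)$ times $w(q)$, or times
$w(q)w(q')$. The rates are at most $C$ and $C/M$, respectively. By (\ref{H}) the
sum over $x'$ is at most $C\ell^2Ne^{-t/4}H(x)^4$. Now use Lemma \ref{mom}.
\end{proof}

\textit{Servers with Poisson inflows.} Let $0<\alpha\le\rho$, and let
$\mathcal{A}_\alpha$ be the generator of the independent servers of $S$ with
inflows $\alpha\bar\lambda$. Each has total inflow at most $\varepsilon$, so it
is stable by (\ref{empty}).

Under $\chi_\alpha$ the mean share of service given to the color $c$ is
$\alpha p(c)$. Indeed, this vector solves the balance equations for the mean
numbers of clients of each color, and these equations have only one solution
because the $\eta_c$ are finite. So a server of $v$ is busy with probability
$\alpha p(\cC(v))$. The function $\phi=w\mathbf{1}_{|q|\ge2}$ satisfies
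$\mathcal{A}_\alpha\phi\le-\phi/4+64\varepsilon\mathbf{1}_{|q|=1}$. Hence at a
server of $v$
\begin{equation}
\chi_\alpha[w;\,q\ne\emptyset]\le A\alpha\,p(\cC(v)),\qquad\text{and so}\qquad
\alpha\le\cN(\alpha)\le A\alpha. \label{busy}
\end{equation}
The bound $\cN(\alpha)\ge\alpha$ holds for $\alpha>\rho$ as well, for the same
reason.

We consider two kinds of functions $f$ of the queues $(q_s)_{s\in S}$:
\[
\text{(i) }0\le f\le1;\qquad\text{(ii) }S=\{s\}\text{ and }f=|q_s| .
\]
Let $g=\int_0^\infty(e^{t\mathcal{A}_\alpha}f-\chi_\alpha f)\,dt$, so that
$\mathcal{A}_\alpha g=\chi_\alpha f-f$. Let $\nabla_{s,c}g$ be the increment of
$g$ when a client of color $c$ is appended to $q_s$. To bound it, run the two
versions of this queue independently until both are empty, and identically
afterwards. At time $t$ the mean values of $f$ then differ by at most
$e^{-t/4}W_0$, by (\ref{empty}). They also differ by at most $1$ in case (i), and
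by at most $2|q_s|+1+2\varepsilon t$ in case (ii). Splitting the integral at
$t=4\log W_0$, we get
\begin{equation}
|\nabla_{s,c}g|\le A(1+|q_s|)\ \text{ in case (i)},\qquad
|\nabla_{s,c}g|\le A(1+|q_s|)^2\ \text{ in case (ii)}. \label{stein}
\end{equation}
For $0<\alpha'\le\rho$, the identity $\chi_{\alpha'}\mathcal{A}_{\alpha'}g=0$ gives
\begin{equation}
\chi_{\alpha'}f-\chi_\alpha f=(\alpha'-\alpha)\sum_{s,c}\bar\lambda(c)\,
\chi_{\alpha'}[\nabla_{s,c}g]. \label{pert}
\end{equation}

Take case (ii). By (\ref{pert}), $\cN$ is continuous on $(0,\rho]$. The equation
for $g$ at the empty queue says that
$\sum_c\bar\lambda(c)\nabla_{s,c}g(\emptyset)=\chi_\alpha f/\alpha\ge p(\cC(v))$.
We sum (\ref{pert}) over the nodes, bound the contribution of non-empty queues
by (\ref{busy}) and (\ref{stein}), and use $\sum_c\bar\lambda(c)\le\gamma^*$.
This gives
\begin{equation}
\frac{\cN(\alpha')-\cN(\alpha)}{\alpha'-\alpha}\ge1-\rho-A\gamma^*\rho\ge\frac12 .
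\label{mono}
\end{equation}
Together with (\ref{busy}), this shows that $\cN(\alpha)=\rho$ has exactly one
solution $\alpha_*$, and that $\alpha_*\le\rho$.

\textit{Comparison with the network.} Under $\pi_M$, the vector of mean total
shares of the colors is annihilated by $Q$. So it equals $M\alpha_Mp$ for some
$0<\alpha_M\le\rho$. Let $\Lambda_c$ be the rate at which clients of color $c$
are sent to a given server of $v(c)$. This is a $(C/M)$-regular function of the
state, with mean $\alpha_M\bar\lambda(c)$. Take $\alpha=\alpha_M$ in the
definition of $g$. Then
\[
\cL g-\mathcal{A}_{\alpha_M}g=\sum_{s\in S}\sum_c(\Lambda_c-\pi_M\Lambda_c)\nabla_{s,c}g
+O\Big(\frac{|S|}{M}\sum_{s\in S}(1+|q_s|)^2\Big),
\]
where the last term comes from the jumps from $S$ to $S$. Let $U_{s,c}$ be the
average of $\nabla_{s,c}g$ over the permutations within nodes. Since $\pi_M$ is
symmetric and $\pi_M\cL g=0$, we get from (\ref{tail})
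\begin{equation}
|\pi_Mf-\chi_{\alpha_M}f|\le\sum_{s,c}|\Cov_{\pi_M}(\Lambda_c,U_{s,c})|+C|S|^2/M .
\label{cov}
\end{equation}

The function $U_{s,c}$ is $(A|S|/M)$-regular. Indeed, replacing $\zeta$ by
$\zeta'$, with $k$ clients each, changes the configuration $y$ to $y'$ on a set
$B$ of at most $2k$ servers, which hold $k$ clients. In case (ii) the claim
follows at once from (\ref{stein}). In case (i) the change of $U_{s,c}$ is at most
\[
A\sum_{s'\in S}\operatorname*{average}_\sigma\
\mathbf{1}_{\sigma s'\in B}\,(1+|y_{\sigma s}|+|y'_{\sigma s}|).
\]
The term $s'=s$ is at most $4k/M$. Every other term is at most
$\frac{2k}{M}(1+\frac{2N}{M-1})$.

By Lemma \ref{var}, the right side of (\ref{cov}) is at most $C|S|^2/M$. Case
(ii), summed over the nodes, gives $|N/M-\cN(\alpha_M)|\le C/M$. Hence
$|\alpha_M-\alpha_*|\le C/M$ by (\ref{mono}). Case (i) of (\ref{cov}) and
(\ref{pert}) now complete the proof of Theorem \ref{t1}.

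\section{Proof of Theorem \ref{t3}}

The plan is to build a network that is close to a system of differential
equations with a stable cycle. Leaving the cycle is exponentially unlikely,
while a cheap push sends the fixed point to the cycle. Comparing the two costs,
in the spirit of Freidlin and Wentzell \cite{FW}, shows that $\pi_M$ cannot
concentrate at the fixed point. That cycles can destroy stationary independence
in other mean-field models was pointed out in \cite{BL}. Repeated quick services
mixed with slow ones also drive Bramson's unstable open FIFO networks \cite{Br}.
The notation of this section is independent of the previous one.

\subsection{The network}

Let $n=4d$ and $L\ge2$. The nodes are $j\in\mathbb{Z}_n$, all of them FIFO. There
are two colors for each $j$.

\begin{itemize}
\item The \textit{fast} color $\ff_j$ is served at the node $j$ with rate $L$.
After service it becomes $\sw_j$ with probability $1/L$, and otherwise stays
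$\ff_j$.
\item The \textit{slow} color $\sw_j$ is served at the node $j+d$ with rate $1$.
After service it becomes $\ff_{j+1}$.
\end{itemize}

\noindent A single client runs at rate $1$ around a cycle of $2n$ colors. So
$\tau=\tau_0$ depends on $n$ only, while $\gamma^*=L$. We take $\rho=\mu/L$. The
constants $n$ and $\mu$ are fixed in Lemma \ref{cycle}, and $L$ is then taken
large. From any configuration the clients can be separated, and then brought to
prescribed servers with color $\ff_0$. So $\pi_M$ is unique, and it is invariant
under the permutations within nodes and the rotations of $\mathbb{Z}_n$.

Put $K=N/\mu$, so that $LK/M=1+O(1/N)$. Let $Kx_j$ be the number of
$\sw_j$-clients. Let $Kz_j$ be the number of $\ff_j$-clients who have a slow
client ahead of them, and $Ky_j$ the number of the other $\ff_j$-clients. The
vector $u=(x,y,z)$ lies in the simplex $\Sigma\subset\mathbb{R}_+^{3n}$ of total
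mass $\mu$. We will compare $u(t)$ with the flow $\phi_t$ on $\Sigma$ given by
\begin{equation}
\dot x_j=y_j-x_j,\qquad\dot y_j=x_{j-1}-y_j+z_j-y_jx_{j-d},\qquad
\dot z_j=y_jx_{j-d}-z_j. \label{ode}
\end{equation}
Its only fixed point $u^*$ has $x_j=y_j=\kappa$ and $z_j=\kappa^2$, where
$n(2\kappa+\kappa^2)=\mu$.

The push is defined as follows. For $\sigma\in[0,1]$, let $\Prob^\sigma$ be the
law of the network started from $\pi_M$, in which during the time interval
$[0,1]$ the color $\ff_0$ turns into $\sw_0$ with probability $(1-\sigma)/L$
instead of $1/L$. Thus $\Prob^0$ is stationary. Correspondingly, $\phi^\sigma_t$
is obtained from (\ref{ode}) by adding $\sigma y_0$ to $\dot y_0$ and
subtracting it from $\dot x_0$ for $t\in[0,1]$.

\subsection{Dynamics}

We use the Hopf bifurcation theorem in the following form \cite[Chapters 3 and
5]{Ku}. Consider $\dot u=Ju+\frac12B(u,u)$, where $B$ is symmetric bilinear and
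$J$ depends smoothly on $\kappa$. Suppose that at $\kappa=\kappa_0$ a pair of
simple eigenvalues $\pm\ii\Omega$, $\Omega>0$, crosses the imaginary axis with
positive speed, while all other eigenvalues have negative real parts. Let $q$
and $l$ be the right and left eigenvectors for $\ii\Omega$, with $l(q)=1$, and put
\[
c_1=l\Big(B\big(\bar q,(2\ii\Omega-J)^{-1}B(q,q)\big)-2B\big(q,J^{-1}B(q,\bar q)\big)\Big).
\]
If $\operatorname{Re}c_1<0$, then near $(0,\kappa_0)$ the family is topologically
equivalent to
\begin{equation}
\dot\xi=(\kappa-\kappa_0+\ii)\xi-|\xi|^2\xi,\qquad\dot\xi'=-\xi',\label{nf}
\end{equation}
where $\xi\in\mathbb{C}$ and $\xi'$ is a real vector.

\begin{lemma}
\label{cycle} For some $n$ and $\mu$ the flow $\phi_t$ has an asymptotically
stable cycle $\mathcal{O}$ in $\Sigma$, and $\phi^\sigma_t(u^*)$ tends to
$\mathcal{O}$ for all small $\sigma>0$.
\end{lemma}

\begin{proof}
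We expand (\ref{ode}) around $u^*$, on the space of deviations of total mass
zero. The quadratic part is
\[
B(u,u')_j=(y_jx'_{j-d}+y'_jx_{j-d})\,\mathbf{e},\qquad\mathbf{e}=(0,-1,1).
\]
Let $\theta=\pi/n$ be small. On the Fourier mode $k$, where $u_j$ is proportional
to $\omega^{-j}$ with $\omega=e^{2\ii k\theta}$ and $-n/2<k\le n/2$, we have
$\omega^d=\ii^k$, and $J$ acts as
\[
J_k=\begin{pmatrix}-1&1&0\\ \omega-\kappa\ii^k&-1-\kappa&1\\
\kappa\ii^k&\kappa&-1\end{pmatrix}.
\]
Its characteristic polynomial and its resolvent on $\mathbf{e}$ are
\begin{align}
\Delta_k(\lambda)&=(1+\lambda)\big((1+\lambda)^2-\omega\big)
+\kappa\lambda(1+\lambda+\ii^k),\nonumber\\
(\lambda-J_k)^{-1}\mathbf{e}&=\Delta_k(\lambda)^{-1}
\big(-\lambda,\ -\lambda(1+\lambda),\ (1+\lambda)^2-\omega\big). \label{res}
\end{align}

\textit{The spectrum.} Put $\varphi=k\theta\in[-\pi/2,\pi/2]$. At $\kappa=0$ the
roots of $\Delta_k$ are $-1$ and $-1\pm e^{\ii\varphi}$, and they are uniformly
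separated. So for small $\kappa$ two roots have real parts below $-1/2$. For
each of the four values of $\ii^k$, the third root $\lambda_k$ is analytic in
$(\varphi,\kappa)$ and vanishes at $\varphi=0$. Implicit differentiation gives
\begin{equation}
\lambda_k=e^{\ii\varphi}-1+\kappa\varphi\Big(-\frac{\ii}{2}(1+\ii^k)
+O(\kappa+|\varphi|)\Big), \label{root}
\end{equation}
with an analytic remainder. The root $\lambda_0=0$ is removed by the mass
constraint.

For $\kappa\le2\theta$ we get
$\operatorname{Re}\lambda_1=\theta(\kappa-\theta)/2+O(\theta^3)$ and
$\partial_\kappa\operatorname{Re}\lambda_1=\theta/2+O(\theta^2)$. So $\lambda_1$
and $\lambda_{-1}=\bar\lambda_1$ cross the axis with positive speed at some
$\kappa_0=\theta+O(\theta^2)$. At $\kappa_0$, for $|k|\ge2$, we have
$\kappa_0\le(\frac12+O(\theta))|\varphi|$ and $1-\cos\varphi\ge0.4\varphi^2$. Hence
$\operatorname{Re}\lambda_k\le(-0.4+0.25+O(\theta))\varphi^2<0$.

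\textit{The coefficient $c_1$.} At $\kappa_0$, (\ref{root}) gives
\[
\lambda_1=\ii\Omega=\ii\theta-\tfrac{\ii}{2}\theta^2+O(\theta^3),\qquad
\lambda_2=2\ii\theta-2\theta^2+O(\theta^3).
\]
Write $\sim$ for equality up to a factor $1+O(\theta)$. For $k=1,2$ the other two
roots are $-1+O(\theta)$ and $-2+O(\theta)$. Therefore
\[
\Delta_1'(\lambda_1)\sim2,\qquad
\Delta_2(2\lambda_1)\sim2(2\lambda_1-\lambda_2)\sim(4-2\ii)\theta^2 .
\]
Take $q$ in the mode $1$ with $(x,y)$-components $(1,1+\lambda_1)$. The residue of
(\ref{res}) at $\lambda_1$ shows that $l$ takes the value
$-\lambda_1/\Delta_1'(\lambda_1)\sim-\ii\theta/2$ on the vector $\mathbf{e}$ of the
mode $1$.

In the mode $0$ we have $B(q,\bar q)=2\Omega\mathbf{e}$ and
$J^{-1}\mathbf{e}=(1,1,-2)/(2+2\kappa)$. So the second term of $c_1$ is
$O(\theta^2)$. In the mode $2$ we have $B(q,q)=2\ii(1+\lambda_1)\mathbf{e}$. By
(\ref{res}), both the $x$- and the $y$-component of $(2\lambda_1-J)^{-1}B(q,q)$
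are $\sim2/((2-\ii)\theta)$. Applying $B(\bar q,\cdot)$ gives $\mathbf{e}$ in the
mode $1$, with this coefficient multiplied by $\sim(-1-\ii)$. Altogether
\[
c_1=\frac{-\ii\theta}{2}\cdot\frac{2(-1-\ii)}{(2-\ii)\theta}+O(\theta)
=\frac{-3+\ii}{5}+O(\theta).
\]

Fix $n$ so large that all these conclusions hold, and then fix $\kappa$ slightly
above $\kappa_0$. This fixes $\mu$. By (\ref{nf}) there is a small stable cycle
$\mathcal{O}$, which attracts every point near $u^*$ that is not on the local
stable manifold of $u^*$.

\textit{The push.} We have
$\phi_1^\sigma(u^*)-u^*=\sigma\kappa\int_0^1e^{tJ}\mathbf{b}\,dt+O(\sigma^2)$,
where $\mathbf{b}$ equals $(-1,1,0)$ at $j=0$ and vanishes elsewhere. A left
eigenvector $(l_1,l_2,l_3)$ of $J_1$ for $\lambda_1$ satisfies
\[
l_2=(1+\lambda_1)l_3,\qquad l_1-l_2=\lambda_1(1+\lambda_1+\kappa)l_3 .
\]
As $\operatorname{Re}\lambda_1>0$, we have $l_1\ne l_2$ and
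$\int_0^1e^{t\lambda_1}dt\ne0$. So the term of first order in $\sigma$ is not in
the stable subspace. The local stable manifold is tangent to that subspace, and
hence does not contain $\phi_1^\sigma(u^*)$ for small $\sigma>0$.
\end{proof}

\subsection{Approximation}

From now on $C$ depends only on $n$ and $\mu$. For an integer $k_0\ge2$, call a
queue \textit{bad} if it is longer than $k_0$, or if it contains a slow client
who is not first. Let $R$ be the number of clients in bad queues. Define $\beta$
by $e^{2\beta}=1+1/(8\mu)$.

\begin{lemma}
\label{bad} For large $L$ and all $k_0,\sigma,t$,
\[
\log\E^\sigma e^{\beta R(t)}\le CK\,(L^{-1}+e^{-\beta k_0}).
\]
\end{lemma}

\begin{proof}
Every server receives fast clients at rate at most $\mu$, and slow ones at rate
at most $\mu/L$. Consider a single FIFO queue with Poisson inflows of exactly
these rates, and with the halved service rates $L/2$ and $1/2$. Let
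$\hat{\mathcal{A}}$ be its generator and $\hat\chi$ its stationary law.

Call a function of a word in the letters $\ff,\sw$ \textit{increasing} if
deleting letters does not increase it. Under FIFO, deleting clients delays
nobody. So if $g\ge1$ is bounded and increasing, then so is
$g_t=e^{t\hat{\mathcal{A}}}g$. Let $G_t$ be the product of $g_t(q)$ over all $nM$
servers.

Consider a jump between two different servers. It multiplies $G_t$ by
$(1-b)(1+b')\le1-b+b'$, where $b\ge0$ is the relative loss from the departure and
$b'\ge0$ is the relative gain from the arrival. A jump back to the same server
has conditional probability at most $1/M\le1/2$, and multiplies $G_t$ by at most
$1+b'$. It follows that the drift of $G_t$ in the network is at most
$G_t\sum\hat{\mathcal{A}}g_t/g_t=\partial_tG_t$. Hence the mean of $G_0$ at time
$t$ is at most $\pi_M(G_t)$.

For $\sigma=0$ and $t\to\infty$ this gives $\pi_M(G_0)\le\hat\chi(g)^{nM}$. Applying
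that bound to $g_t$, we see that the mean of $G_0$ is at most $\hat\chi(g)^{nM}$ for
all $\sigma$ and $t$. By monotone convergence we may take for $g$ the increasing
function $\exp(\beta|q|\mathbf{1}_{q\text{ bad}})$.

It remains to estimate $\hat\chi(g)$. Put $\zeta=e^{2\beta}$. Let $\Phi$ be the
generating function of the number of arrivals during one service. The total
arrival rate times $\zeta-1$ is at most $1/4$, and a client is slow with
probability $1/(L+1)$. So $\Phi(\zeta)=1+O(1/L)$. By convexity $\Phi(\zeta')<\zeta'$
on $(1,\zeta]$, so the Pollaczek--Khinchine formula is valid at $\zeta$:
\[
\hat\chi(\zeta^{|q|})=\Big(1-\frac{4\mu}{L}\Big)
\frac{(\zeta-1)\Phi(\zeta)}{\zeta-\Phi(\zeta)}=1+O(1/L).
\]
Hence $\hat\chi[\zeta^{|q|};\,q\ne\emptyset]\le C/L$. Given the length of the
queue, each waiting client is slow with probability $1/(L+1)$, since his color
has had no effect yet. Therefore
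\[
\hat\chi(g)-1\le\hat\chi\big[e^{\beta|q|}\big(|q|/L+\mathbf{1}_{|q|>k_0}\big)\big]
\le\frac{C}{L}\,(L^{-1}+e^{-\beta k_0}).
\]
Since $M/L\le2K$, the lemma follows.
\end{proof}

\begin{lemma}
\label{lln} For all $T,r>0$ there are $c>0$ and $L_0$ with the following
property. If $L\ge L_0$ and $M$ is large enough, then for all $\sigma\in[0,1]$ and
$t\le T$
\[
\Prob^\sigma\big(|u(t)-\phi^\sigma_t(u(0))|>r\big)\le e^{-cK}.
\]
The constant $c$ does not depend on $L$.
\end{lemma}

\begin{proof}
Let $r'>0$ be small. Choose $k_0$ and $L_0$ so that the bound of Lemma \ref{bad}
is at most $\beta r'K/(2T+2)$. By Markov's inequality, and Jensen's inequality
for the time average, each of the events
\begin{equation}
R(0)>r'K,\qquad R(t)>r'K,\qquad\int_0^TR>r'K \label{ev}
\end{equation}
has probability at most $\exp(-\beta r'K/(2T+2))$.

Let $R'$ be the number of queues of length at least two whose first client is
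fast. Let $Z\le N$ be the number of clients who are not first in their queues.
Jumps to occupied servers occur at total rate at most $LN\rho=\mu N$, and only
they can increase $Z$, by one. On the other hand, $Z$ decreases by one at rate at
least $LR'/2$. So the drift of $2^Z$ is at most $2^Z(\mu N-LR'/4)$, and
\[
\E^\sigma\exp\Big(\frac L4\int_0^TR'\Big)\le2^Ne^{\mu NT}.
\]
After increasing $L_0$, the event $k_0\int_0^TR'>r'K$ has probability at most
$e^{-K}$.

Define $\tilde u$ like $u$, but count at most $k_0$ clients of each queue in $z$,
and assign the surplus to $y$. Then $|\tilde u-u|\le2R/K$. All but at most
$R+k_0R'$ clients are in queues of the form $\ff$ or $\sw\ff\dots\ff$, of length at
most $k_0$. Up to errors of at most $R+k_0R'$, the following statements
therefore hold.

\begin{itemize}
\item The numbers of servers serving $\sw_j$ and $\ff_j$ are $Kx_j$ and
$K\tilde y_j$.
\item The number of servers at which an arriving $\ff_j$-client increases
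$\tilde z_j$ is $Kx_{j-d}$.
\item Completions of slow services transfer clients from $\tilde z_j$ to
$\tilde y_j$ at mean rate $K\tilde z_j$.
\end{itemize}

\noindent In particular, each server of the node $j$ receives fast clients at rate
\[
\tilde y_j+O(\epsilon),\qquad\text{where }\epsilon=(R+k_0R')/K+1/L+1/N,
\]
and this rate is at most $\mu$. So the drift of $\tilde u$ differs from the vector
field of $\phi^\sigma$ by at most $C\epsilon$.

The jumps of $\tilde u$ have size at most $Ck_0/K$. They occur only when a color
changes or a client jumps to an occupied server, so their total rate is at most
$(2+\mu)N$. By the exponential martingale inequality, the martingale part of
$\tilde u$ stays below $r'$ on $[0,T]$, except with probability $Ce^{-c'K}$. Here
$c'>0$ depends on $r',T,k_0$, but not on $L$. Outside this event, the events
(\ref{ev}) and the event for $R'$, Gronwall's lemma gives
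$|u(t)-\phi_t^\sigma(u(0))|\le C_T(r'+1/L+1/N)$. Here $C_T$ depends only on
$n,\mu,T$, so $r'$ and then $L_0$ can be chosen as required.
\end{proof}

\subsection{The stationary state}

All constants chosen below are independent of $L$. We take $L$ large enough for
three applications of Lemma \ref{lln}, and then let $M\to\infty$.

\textit{Step 1: the cycle is rarely entered.} Let $U$ be the
$3r_0$-neighborhood of $\mathcal{O}$ in $\Sigma$, with $r_0$ so small that $\bar U$
lies in the basin of $\mathcal{O}$. Choose $T$ so that $\phi_T(U)$ is within $r_0$
of $\mathcal{O}$. By stationarity and Lemma \ref{lln}, for some $c>0$,
\[
\Prob^0(u(0)\notin U,\ u(T)\in U)=\Prob^0(u(0)\in U,\ u(T)\notin U)\le e^{-cK}.
\]
So the event $E_m=\{u(0)\notin U,\ u(mT)\in U\}$ has $\Prob^0(E_m)\le me^{-cK}$.

\textit{Step 2: the fixed point does not carry all the mass.} At a server
serving $\ff_0$, the push changes the rates $1$ and $L-1$ to $1-\sigma$ and
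$L-1+\sigma$. Since $b'\log(b'/b)-b'+b\le(b'-b)^2/b$, the relative entropy of
$\Prob^\sigma$ with respect to $\Prob^0$ is at most $2\sigma^2N$. The entropy
inequality \cite[Appendix 1]{KL} gives, for large $M$,
\[
\Prob^\sigma(E_m)\le\frac{2\sigma^2N+\log2}{\log(1/\Prob^0(E_m))}
\le\frac{2\sigma^2\mu K+\log2}{cK-\log m}.
\]
Fix $\sigma>0$ small enough for Lemma \ref{cycle}, with $2\sigma^2\mu/c\le1/2$.
There are $m$ and $r_1>0$ such that the ball $\{|u-u^*|<r_1\}$ is disjoint from
$U$, and $\phi^\sigma_{mT}$ maps it to within $r_0$ of $\mathcal{O}$. By Lemma
\ref{lln}, $\Prob^\sigma(E_m)\ge\pi_M(|u-u^*|<r_1)-o(1)$. Hence
\begin{equation}
\limsup_{M\to\infty}\pi_M(|u-u^*|<r_1)\le1/2. \label{half}
\end{equation}

\textit{Step 3: correlations.} Suppose that $x$ is constant along a trajectory
of (\ref{ode}) for $t\in[0,1]$. Then $y$ is constant by the first equation, and
$z$ by the second, so the trajectory is $u^*$. By compactness there is
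$\delta_1>0$ such that, in the Euclidean norm,
\[
\int_0^1|x(\phi_tu)-x(u)|^2\,dt\ge\delta_1\qquad\text{whenever }|u-u^*|\ge r_1 .
\]
By (\ref{half}) and Lemma \ref{lln} with small $r$, for large $M$ we get
\[
\frac{\delta_1}{4}\le\E^0\int_0^1|x(t)-x(0)|^2\,dt\le4n\Var_{\pi_M}x_0 .
\]

Let $I_m$ be the indicator that the $m$-th server of the node $d$ is serving a
slow client. Then $0\le Kx_0-\sum_mI_m\le R$. By Lemma \ref{bad} and Jensen's
inequality, $\E R^2\le N\E R\le CK^2(L^{-1}+e^{-\beta k_0})$. Taking $k_0$ and $L$
large, we find $\Var\sum_mI_m\ge\delta_2K^2$, with $\delta_2=\delta_1/(32n)$. On the
other hand,
\[
\Var\sum_mI_m\le M+M(M-1)\Cov(I_1,I_2).
\]
Since $K/M\to\rho/\mu$, Theorem \ref{t3} follows, with $\delta=\delta_2/\mu^2$.

\medskip

\begin{proof}[Proof of Corollary \ref{cor}]
The lower bound is Theorem \ref{t1}. The upper bound is Theorem \ref{t3} with
$\rho=\mu\tau_0/\Gamma$. Finally, given any $\rho>0$, choose an integer $m$ so
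large that Theorem \ref{t3} applies at load $\rho/m$. Take $\mathcal{G}_m$, built
from that network, as a new elementary network. Its mean-field network of size
$M$ at load $\rho$ is $\mathcal{G}_{mM}$ at load $\rho/m$, whose servers stay
correlated.
\end{proof}

\end{document}
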